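\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\Heeg}{\mathrm{Heeg}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
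\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Alph{mainThm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\title{Kolyvagin's conjecture at non-ordinary primes via the reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a newform of weight two that is non-ordinary at a prime $p\ge5$, and let $K$ be an imaginary quadratic field satisfying the generalized Heegner hypothesis, in which $p$ is split or inert. Lei and Zhao deduced Kolyvagin's conjecture for $(f,K)$ from one inclusion in the signed Heegner point main conjecture, and showed that this inclusion is false in the exceptional case. We give a direct proof of their theorem under the same hypotheses. Howard's theory of Kolyvagin systems is replaced by a short extremal argument whose only global inputs are the reciprocity law and Chebotarev's theorem. The properties of the signed local conditions are read off from the trace relations, and the Euler characteristic formula is replaced by a count of lengths.
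\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\ge5$, an imaginary quadratic field $K$ whose discriminant $D_K$ is prime to $p$, and a newform $f=\sum a_nq^n\in S_2(\Gamma_0(N))$ with $(N,pD_K)=1$. Let $\fp\mid p$ be a prime of the Hecke field of $f$, with completion $F$, valuation ring $\cO$ and uniformizer $\varpi$. Let $\cA/\Q$ be an abelian variety attached to $f$ on which the integers of the Hecke field act. Write $T$ for its $\fp$-adic Tate module and put $A=T\otimes F/\cO$. We suppose that $\varpi\mid a_p$, and that the part $N^-$ of $N$ supported on primes inert in $K$ satisfies
\begin{equation}\tag{Heeg.}\label{Heeg}
N^-\text{ is square-free and has an even number of prime factors.}
\end{equation}
If $p$ is inert in $K$, we also suppose that $f$ is rational, so that $a_p=0$.

For $e\ge1$, let $\cL^{(e)}$ be the set of primes $\ell\nmid Np$ that are inert in $K$ and satisfy $\ell+1\equiv a_\ell\equiv0\bmod\varpi^e$. Let $\cN^{(e)}$ be the set of their square-free products, including $1$. For $n\in\cN^{(1)}$, Heegner points give rise to Kolyvagin's class $\kappa_n^\Heeg\in H^1(K,T/I_nT)$, where $I_n=(\ell+1,a_\ell:\ell\mid n)$. Kolyvagin \cite{Kol} conjectured that these classes are not all zero.

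Let $\Gamma$ be the Galois group of the anticyclotomic $\Z_p$-extension $K_\infty/K$, with topological generator $\gamma$. Put $\Lambda=\cO[[\Gamma]]=\cO[[X]]$, where $X=\gamma-1$, and $\TT=T\otimes_\cO\Lambda$, where $G_K$ acts on $\Lambda$ by the inverse of the tautological character. For $\bullet\in\{\sharp,\flat\}$ there are signed Selmer modules
\[
\cS=\Sel_\bullet(K,\TT),\qquad \cX=\Sel_\bullet(K_\infty,A)^\vee,
\]
and a signed Heegner class $\bka_1^\bullet\in\cS$; see \S\ref{sec:signed}. One half of the signed main conjecture, as formulated outside the exceptional case below, is the inclusion
\begin{equation}\tag{incl.}\label{incl}
\Char(\cX_\tors)\subseteq\Char(\cS/\Lambda\bka_1^\bullet)^2\quad\text{in }\Lambda\otimes\Q_p.
\end{equation}
Our purpose is to give a simpler proof of the following theorem of Lei and Zhao, which is the main result of \cite{LZ}.

\begin{mainThm}\label{thmA}
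In the setting above, let $\bullet\in\{\sharp,\flat\}$ and suppose that
\begin{enumerate}
\item[i)] $\bka_1^\bullet$ is not $\Lambda$-torsion;
\item[ii)] $T/\varpi T$ is an absolutely irreducible $G_K$-module if $p$ is inert in $K$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(A)] The $\Lambda$-modules $\cS$ and $\cX$ have rank one.
\item[(B)] Suppose that $p$ splits in $K$ or that $\bullet=\flat$. If \eqref{incl} holds, then $\kappa_n^\Heeg\ne0$ for some $n$.
\item[(C)] If $p$ is inert in $K$ and $\bullet=\sharp$ (the exceptional case), then \eqref{incl} is false.
\end{enumerate}
\end{mainThm}

\begin{rem}
Only the orders of vanishing at $X=0$ of the two sides of \eqref{incl} matter; see Theorem~\ref{thm:main}. As in \cite{LZ}, the integer $n$ in (B) can be found in $\cN^{(e)}$ for any given $e$.
\end{rem}

\subsection{Strategy}
Specializing at $X=\varpi^j$ and reducing modulo $\varpi^k$, with $k\gg j\gg0$, produces a finite Selmer group $S_k(1)$. Let $r$ be the rank of $\cX$ and put $\delta=\ord_X\Char(\cX_\tors)$. We estimate the length of $S_k(1)$ in two ways:
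\begin{equation}\label{eq:plan}
rk+\delta j+O(1)=\len S_k(1)\le k+2\partial(1)-2\partial(n)\quad\text{for some }n.
\end{equation}
Here $\partial(n)$ measures the divisibility by $\varpi$ of the specialized signed class of conductor $n$. If $X^h$ exactly divides $\bka_1^\bullet$, then $\partial(1)\le hj+O(1)$. If the signed classes vanish at $X=0$, then $\partial(n)\ge j$ for every $n$. Hence $\delta\le2h-2$, whereas \eqref{incl} requires $\delta\ge2h$.

The simplification has three parts.
\begin{enumerate}
\item The upper bound in \cite{LZ} is quoted from Howard \cite{How1,How2}. Its proof uses Poitou--Tate duality, a generalized Cassels--Tate pairing and a structure theorem for self-dual Selmer groups. We prove the inequality in \eqref{eq:plan} without them (Theorem~\ref{thm:bound}). By the reciprocity law, adding a suitable prime to $n$ lowers the length of the Selmer group by at most twice the drop in $\partial(n)$. When $\partial(n)$ can drop no further, the Selmer group is cyclic.
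\item In \cite{LZ}, the self-duality of the signed conditions is obtained separately in the split and inert cases, in the former through the Perrin-Riou regulator. The local behaviour of the derived classes is a further input. Here one computation with the trace relations (Proposition~\ref{prop:isotropy}) does all of this.
\item The equality in \eqref{eq:plan} follows from inflation--restriction and the structure theory of $\Lambda$-modules. We need no Euler characteristic formula, no Tamagawa numbers, no control theorem for $\cS$, and no division of the Kolyvagin system.
\end{enumerate}
From \cite{LZ} we take only the statement and the definitions.

\subsection{Related work}
Kolyvagin's conjecture was proved for a large class of ordinary primes by W.~Zhang \cite{Zha}, and his level-raising method was extended by Sweeting \cite{Swe}. The idea of deducing it from a Heegner point main conjecture, by specializing near the trivial character, is due to C.-H.~Kim \cite{Kim1} and to Burungale--Castella--Grossi--Skinner \cite{BCGS}; see also \cite{CS}. The approximation of $(X)$ by nearby primes comes from Mazur--Rubin \cite[\S5.3]{MR}. We keep this plan, as does \cite{LZ}.

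The other proof closest to ours is Kim's concise argument in \cite{Kim2}, for semistable elliptic curves at split supersingular primes. It relies on Howard's theory, on a rigidity theorem for Kolyvagin systems, and on the local and specialization results of Castella--Wan \cite{CW}. Marannino and Zerman \cite{MZ} prove an analogue of Howard's divisibility at non-ordinary primes for analytic Selmer groups, using ultra-Kolyvagin systems. The exceptional case was discovered in \cite{BLV}.

Several devices below are borrowed. The combination of Chebotarev's theorem with the reciprocity law is Kolyvagin's; see \cite{Gro,McC}. The comparison of Selmer groups one transverse prime at a time, and the use of classes modulo $\varpi^{2k}$ to bound groups modulo $\varpi^k$, come from \cite{MR,How1}. The $\sharp/\flat$ decomposition is Sprung's \cite{Spr}, in the form given in \cite{BBL}. For $a_p=0$, the self-duality of signed conditions goes back to B.~D.~Kim \cite{BDK}. To our knowledge, the proofs of Theorem~\ref{thm:bound} and Proposition~\ref{prop:isotropy} are new.

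\section{Signed Selmer groups and Heegner classes}\label{sec:signed}

The sign $\bullet$ is fixed from now on, and hypothesis ii) is in force. Put $\FF=\cO/\varpi$ and $\bar T=T/\varpi T$, and write $\len$ for length over $\cO$. Let $K[c]$ be the ring class field of conductor $c$, let $\tau$ be a complex conjugation, and put $\bar w=\tau w$ for a place $w$ of $K$.

\subsection{Galois cohomology and pairings}

\begin{lem}\label{lem:image}
An inertia group at $p$ of a ring class field of $K$ fixes no non-zero vector of $\bar T$. The $G_K$-module $\bar T$ is absolutely irreducible, and some element of $G_K$ acts on $T$ as $-1$.
\end{lem}

\begin{proof}
By Fontaine's theorem \cite[Theorem 2.6]{Edi}, $\bar T\otimes\bar\FF$ is irreducible under $G_{\Q_p}$, and inertia acts on it as $\psi\oplus\psi^p$ with $\psi$ of order $p^2-1$. The ramification index at $p$ of a ring class field divides $(p\pm1)p^m$ for some $m$, so it is not a multiple of $p^2-1$. This gives the first claim. Irreducibility follows from Fontaine's theorem if $p$ splits, and is ii) otherwise. Finally, if $\psi(\rho)=-1$, then $\rho^{p^i}$ tends to $-1$ on $T$.
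\end{proof}

Let $E$ be $K$ or $K_w$ with $w\mid p$. By the lemma, subquotients of $\TT$ have no $G_E$-invariants, so $H^1(E,-)$ preserves injections between them. We use this without further comment.

For $w\mid p$, put $\HH_w=H^1(K_w,\TT)$ and $g=[K_w:\Q_p]$. By local duality $H^2(K_w,\bar T)$ vanishes too, so $M\mapsto H^1(K_w,\TT\otimes_\Lambda M)$ is exact on finitely generated $\Lambda$-modules. Hence $H^1(K_w,\TT/I)=\HH_w/I$ for each ideal $I$, and $\HH_w$ is free of rank $\dim H^1(K_w,\bar T)=2g$.

Let $\iota$ be the involution of $\Lambda$ that inverts $\Gamma$. The rule $\tau(t\otimes\lambda)=\tau t\otimes\lambda^\iota$ makes $\TT$ a $G_\Q$-module. It induces isomorphisms $\tau:H^1(K_{\bar w},\TT/I)\to H^1(K_w,\TT/I^\iota)$ for every place $w$, and likewise over $K$. Since $\det T=\cO(1)$, we have a pairing
\[
\TT/I\times\TT/I^\iota\to(\Lambda/I)(1),\qquad(s\otimes\lambda,t\otimes\mu)\mapsto(s\wedge t)\lambda\mu^\iota.
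\]
Define
\[
\{\ ,\ \}:H^1(K_w,\TT/I)\times H^1(K_{\bar w},\TT/I)\to\Lambda/I,\qquad\{x,y\}=\inv_w(x\cup\tau y).
\]
This pairing is $\Lambda$-linear in \emph{both} variables and is compatible with enlarging $I$. It is perfect when $\Lambda/I=\cO/\varpi^k$, by local duality. Hence it is perfect on $\HH_w\times\HH_{\bar w}$ for $w\mid p$. The reciprocity law of class field theory gives
\begin{equation}\label{eq:rec}
\sum_w\{\loc_wx,\loc_{\bar w}y\}=0\qquad\text{for }x,y\in H^1(K,\TT/I),\ \Lambda/I\text{ finite}.
\end{equation}

\subsection{Trace sequences}
The group $\Gal(K[p^\infty]/K[p])\cong\Z_p$ maps isomorphically onto an open subgroup $\Gamma'$ of $\Gamma$. Let $\gamma'=\gamma^{[\Gamma:\Gamma']}$; thus $\gamma'=\gamma$ if $p$ does not divide the class number of $K$. Put $\omega_m=(\gamma')^{p^m}-1$, $\Phi_m=\omega_m/\omega_{m-1}$ and $K_m=K_\infty\cap K[p^{m+1}]$.

Let $R=\Lambda/\varpi^e$ with $1\le e\le\infty$, where $\varpi^\infty=0$, and put $\TT_R=\TT\otimes_\Lambda R$. The $\omega_m$ are not zero-divisors in $R$. Shapiro's lemma identifies $H^1(K,\TT_R/\omega_m)$ with $H^1(K_m,T/\varpi^e)$, and similarly over $K_w$. Reduction modulo $\omega_m$ then becomes corestriction, and multiplication by $\Phi_m$ becomes restriction.

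\begin{de}
Let $M$ be a finite free $R$-module, and let $E$ be $K$ or $K_w$ with $w\mid p$. A sequence $(x_m)_{m\ge0}$, with $x_m\in M/\omega_m$ or with $x_m\in H^1(E,\TT_R/\omega_m)$, is a \emph{trace sequence} if
\begin{equation}\label{eq:trace}
x_{m+1}\bmod\omega_m=a_px_m-\Phi_mx_{m-1}\qquad(m\ge1).
\end{equation}
A trace sequence over $K_w$ is \emph{finite} if each $x_m$ lies in the Kummer image of $\bigoplus_{v\mid w}\cA(K_{m,v})$.
\end{de}

The next lemma is the usual signed decomposition; compare \cite[\S3.2]{BBL}. We include its proof because we need it for cohomology classes modulo $\varpi^e$.

\begin{lem}\label{lem:decomp}
For every trace sequence $(x_m)$ there is a unique pair $x^\sharp,x^\flat$ in $M$, respectively in $H^1(E,\TT_R)$, such that the elements
\begin{equation}\label{eq:lift}
\tilde x_0=x^\sharp,\qquad\tilde x_1=a_px^\sharp+x^\flat,\qquad\tilde x_{m+1}=a_p\tilde x_m-\Phi_m\tilde x_{m-1}
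\end{equation}
satisfy $\tilde x_m\bmod\omega_m=x_m$ for all $m$. If $E=K$ and the $x_m$ are unramified outside a multiple of $Np$, then so are $x^\sharp$ and $x^\flat$.
\end{lem}

\begin{proof}
First take $x_m\in M/\omega_m$. Given $m$, choose lifts $\tilde x_m,\tilde x_{m+1}\in M$. By \eqref{eq:trace}, the formula $\tilde x_{i-1}=(a_p\tilde x_i-\tilde x_{i+1})/\Phi_i$ defines successively lifts of $x_{m-1},\dots,x_0$. So some pair works up to index $m$, and by compactness some pair works for all indices. If all $x_m$ vanish, write $\tilde x_m=\omega_my_m$. Then $y_{m-1}=a_py_m-\Phi_{m+1}y_{m+1}$, so the span of the $y_m$ is zero by Nakayama's lemma. This proves uniqueness.

Taking $M=\TT_R$, we obtain an exact sequence of compact Galois modules
\[
0\to\TT_R^2\to\prod_{m\ge0}\TT_R/\omega_m\to\prod_{m\ge1}\TT_R/\omega_m\to0,
\]
whose last map takes the difference of the two sides of \eqref{eq:trace}. The last term has no invariants. The remaining assertions follow by taking the cohomology of $G_E$, or of the Galois group with restricted ramification.
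\end{proof}

In matrix form, \eqref{eq:lift} reads $C_m\cdots C_1(x^\sharp,x^\flat)^t=(\tilde x_m,-\Phi_m\tilde x_{m-1})^t$ with $C_i=\left(\begin{smallmatrix}a_p&1\\-\Phi_i&0\end{smallmatrix}\right)$. This is the normalization of \cite{BBL,LZ}.

\begin{prop}\label{prop:isotropy}
Let $w\mid p$, and let $x$ and $y$ be finite trace sequences over $K_w$ and $K_{\bar w}$. Then $\{x^\sharp,y^\sharp\}=\{x^\flat,y^\flat\}=0$ in $R$.
\end{prop}

\begin{proof}
Modulo $\omega_m$, the classes $\tilde x_m,\tilde x_{m+1},\tilde y_m,\tilde y_{m+1}$ all come from local points. Local points are orthogonal under the Tate pairing, so there are $u_m,v_m\in R$ with
\[
\{\tilde x_m,\tilde y_m\}=\omega_mu_m,\qquad a_p\bigl(\{\tilde x_{m+1},\tilde y_m\}+\{\tilde x_m,\tilde y_{m+1}\}\bigr)=\omega_mv_m.
\]
Substituting \eqref{eq:lift} and dividing by $\omega_m$ gives, for $m\ge1$,
\[
v_m=2a_p^2u_m-v_{m-1},\qquad\Phi_{m+1}u_{m+1}=a_p^2u_m-v_{m-1}+\Phi_mu_{m-1}.
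\]
Suppose that all $u_m,v_m$ lie in $\varpi^iR$, where $i<e$. Their images in $\varpi^iR/\varpi^{i+1}R\cong\FF[[X]]$ satisfy
\[
\bar v_m=-\bar v_{m-1},\qquad\bar v_{m-1}=\Phi_m\bar u_{m-1}-\Phi_{m+1}\bar u_{m+1}.
\]
The $X$-adic order of $\Phi_m$ in $\FF[[X]]$ increases strictly with $m$. Hence $\bar v_0$ is divisible by every power of $X$, and all $\bar v_m$ vanish. Then $\bar u_{m-1}=(\Phi_{m+1}/\Phi_m)\bar u_{m+1}$ for all $m\ge1$, so the $\bar u_m$ vanish for the same reason. By induction on $i$, all $u_m$ and $v_m$ are zero. Finally, $\{x^\sharp,y^\sharp\}=\omega_0u_0$ and $\{x^\flat,y^\flat\}=\omega_1u_1-\omega_0v_0+a_p^2\omega_0u_0$.
\end{proof}

\subsection{Signed conditions and Selmer groups}
Let $w\mid p$ and put $\Lambda'=\Lambda\otimes_{\Z_p}\cO_{K_w}$. The Coleman maps used in \cite{LZ} are those of \cite[\S4.1]{BBL}. They are defined from a $Q$-system, which is a finite trace sequence $d=(d_m)$ over $K_w$ with $R=\Lambda$. Note that $\tau d$ is a finite trace sequence over $K_{\bar w}$, since $\tau$ commutes with restriction and corestriction.

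For $z\in\HH_w$, the elements $\inv_w(z\cup d_m)=\{z,\tau d_m\}\in\Lambda/\omega_m$ form a trace sequence with $\bullet$-component $\{z,(\tau d)^\bullet\}$. If $p$ splits, this component is $\Col^\bullet(z)$. If $p$ is inert, the formal group of $\cA$ is a Lubin--Tate group over $\cO_{K_w}$, and $d$ comes from \cite{BKO}. The map $\Col^\bullet$ then takes values in $\Lambda'$, and its coordinates are obtained in the same way from the $\cO_{K_w}$-multiples of $d$. In both cases the signed local condition is
\[
L_w=\ker\Col^\bullet=\bigl\{z\in\HH_w:\{z,D_{\bar w}\}=0\bigr\},\qquad\text{where }D_{\bar w}=\Lambda'\cdot(\tau d)^\bullet.
\]

The one further property of $d$ that we use is $(\tau d)^\bullet\ne0$, so that $D_{\bar w}$ has $\Lambda$-rank $g$. It is contained in the definition of a primitive $Q$-system \cite[Definition 4.1]{BBL}, which makes $d_0$ and $\Cor d_1-a_pd_0$ non-zero. When $a_p=0$, it says only that $d_m\ne0$ for one $m$ of the appropriate parity. The class number hypothesis made in \cite{BBL} plays no role in what follows.

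\begin{cor}\label{cor:local}
\begin{enumerate}
\item[(a)] The submodule $L_w\subset\HH_w$ is saturated of rank $g$, and $\{L_w,L_{\bar w}\}=0$. It contains $x^\bullet$ for every finite trace sequence $x$ over $K_w$ with $R=\Lambda$.
\item[(b)] There is a constant $\nu_0$, independent of $e$, such that $\varpi^{\nu_0}\{L_{\bar w},y^\bullet\}=0$ in $R=\Lambda/\varpi^e$ for every finite trace sequence $y$ over $K_w$.
\end{enumerate}
\end{cor}

\begin{proof}
Since the pairing is perfect, $L_w$ is saturated of rank $2g-g$. By Proposition~\ref{prop:isotropy} it contains every $x^\bullet$, and in particular $D_w$. Comparing ranks, we find an element $\varpi^{\nu_0}\lambda\in\Lambda$, with $\varpi\nmid\lambda$, that kills $L_w/D_w$ for each $w\mid p$. As $\Lambda$ is a domain, $\{L_w,L_{\bar w}\}=0$. In (b), the proposition gives $\{D_{\bar w},y^\bullet\}=0$, and $\lambda$ is not a zero-divisor in $R$.
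\end{proof}

At a place $v\nmid p$ we have $H^1(K_{m,v},T\otimes F)=0$. So the Bloch--Kato condition is everything for $T$ and zero for $A$, and the signed Selmer groups take the following form.

\begin{de}
Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $Np$. The group $\cS=\Sel_\bullet(K,\TT)$ consists of the classes in $H^1(K_\Sigma/K,\TT)$ that localize into $L_w$ for all $w\mid p$. The group $\Sel_\bullet(K_\infty,A)$ consists of the classes in $H^1(K_\infty,A)$ that are locally trivial away from $p$ and orthogonal to $L_w$, under the Tate pairing, for all $w\mid p$. Its Pontryagin dual is $\cX$.
\end{de}

Both $\cS$ and $\cX$ are finitely generated over $\Lambda$. We give $\cX$ the contragredient action. The other convention twists $\cX$ by $\iota$, which changes neither its rank nor $\ord_X\Char(\cX_\tors)$.

\subsection{Signed Heegner classes}\label{ss:heeg}
Let $e<\infty$ and $\ell\in\cL^{(e)}$. Fix a Frobenius element $\Fr_\ell\in G_{\Q_\ell}$. Fix also an element $\sigma_\ell$ of the inertia group of $K_\ell$ corresponding, under the Artin map, to a generator of $(\cO_K/\ell)^\times/\FF_\ell^\times$. The element $\Fr_\ell^2$ acts trivially on ring class fields, which are generalized dihedral over $\Q$. It acts trivially on $T/\varpi^e$ because $\Fr_\ell^2-a_\ell\Fr_\ell+\ell=0$. Thus $G_{K_\ell}$ acts trivially on any quotient $M$ of $\TT/\varpi^e$, and
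\[
H^1(K_\ell,M)\cong M\oplus M,\qquad x\mapsto\bigl(x(\Fr_\ell^2),\,x(\sigma_\ell)\bigr).
\]
The first summand consists of the unramified classes, and the second of the \emph{transverse} classes. Both are preserved by $\tau$ and are isotropic for the local pairing \cite[Proposition 1.1.9]{How1}. In formulas such as \eqref{eq:fs} below, $\Fr_\ell$ acts on the values of cocycles $\Lambda$-linearly, through $T$.

By \eqref{Heeg} there are Heegner points $P[c]\in\cA(K[c])$. For $n\ell\in\cN^{(1)}$ they satisfy the following relations; see \cite[Proposition 1.3.2]{How2}, \cite[Proposition 3.7]{Gro} and \cite[\S4]{Nek}:
\begin{gather}
\sum_{i=0}^{\ell}\sigma_\ell^iP[n\ell p^m]=a_\ell P[np^m],\qquad P[n\ell p^m]\equiv\Fr_\ell P[np^m],\label{eq:tame}\\
\Tr_{K[np^{m+1}]/K[np^m]}P[np^{m+1}]=a_pP[np^m]-P[np^{m-1}]\quad(m\ge1),\label{eq:wild}\\
\sum_{\rho\in(\cO_K/p)^\times/\FF_p^\times}\rho P[np]=b_pP[n].\label{eq:bottom}
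\end{gather}
The congruence holds at every prime above $\ell$, with $\Fr_\ell$ the Frobenius of the reduction. The operator $b_p$ is $a_p=0$ if $p$ is inert. If $p$ splits, it is $a_p$ minus the Frobenius elements of the two primes above $p$. Put $D(n)=\prod_{\ell\mid n}\sum_{i=1}^\ell i\sigma_\ell^i$.

By \eqref{eq:wild}, the Kummer classes of the points $\Tr_{K[p^{m+1}]/K_m}P[p^{m+1}]$ form a trace sequence over $K$ with $R=\Lambda$. Its $\bullet$-component is the signed Heegner class $\bka_1^\bullet$, which lies in $\cS$ by Corollary~\ref{cor:local}(a). The next proposition transfers Kolyvagin's classical computations \cite{Gro,McC,Nek} to the signed setting.

\begin{prop}\label{prop:heeg}
Let $e\ge1$ be such that $\fp^e$ is principal. There are classes $\bka_n\in H^1(K,\TT/\varpi^e)$, for $n\in\cN^{(e)}$, with $\bka_1=\bka_1^\bullet\bmod\varpi^e$ and the following properties.
\begin{enumerate}
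\item[(a)] The class $\bka_n$ is unramified outside $nNp$ and transverse at the primes dividing $n$. For $w\mid p$ we have $\varpi^{\nu_0}\{L_{\bar w},\loc_w\bka_n\}=0$.
\item[(b)] If $n\ell\in\cN^{(e)}$, then
\begin{equation}\label{eq:fs}
\bka_{n\ell}(\sigma_\ell)=\Fr_\ell\,\bka_n(\Fr_\ell^2).
\end{equation}
\item[(c)] The image of $\bka_n$ in $H^1(K,T/\varpi^e)$ is a multiple of $\kappa_n^\Heeg\bmod\varpi^e$. It is zero in the exceptional case.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\fp^e=(\beta)$ and identify $T/\varpi^e$ with $\cA[\beta]$. For $m\ge0$, put $Q_n=D(n)P[np^m]$ and choose $B_n$ with $\beta B_n=Q_n$. The identity $(\sigma_\ell-1)D(\ell)=\ell+1-\sum_{i=0}^\ell\sigma_\ell^i$ and \eqref{eq:tame} show that $(\rho-1)Q_n\in\beta\cA(K[np^m])$ for $\rho\in G_{K[p^m]}$. Division by $\beta$ in $\cA(K[np^m])$ is unique by Lemma~\ref{lem:image}. The cocycle
\[
\xi_{n,m}(\rho)=(\rho-1)B_n-\beta^{-1}\bigl((\rho-1)Q_n\bigr)
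\]
represents the unique class in $H^1(K[p^m],T/\varpi^e)$ that restricts to the Kummer class of $Q_n$ over $K[np^m]$. By definition, $\kappa_n^\Heeg\bmod\varpi^e=\Cor_{K[1]/K}\xi_{n,0}$.

Let $m\ge1$. At a place $v\nmid nN$, the image of $\xi_{n,m}$ in $H^1(K[p^m]_v,\cA)$ is split by an unramified extension. It is therefore zero, since $\cA$ has good reduction \cite[I.3.8]{Mil}. So $\xi_{n,m}$ is the Kummer class of a local point at $v$, and is unramified there if $v\nmid p$.

Next let $n\ell\in\cN^{(e)}$. We compute in the reduction of $\cA$ at $\ell$, into which $\cA[\beta]$ injects and on which $\sigma_\ell$ acts trivially. There $Q_{n\ell}$ is $\ell(\ell+1)/2$ times an $\FF_{\ell^2}$-point, and $\cA[\beta]$ is $\FF_{\ell^2}$-rational. Hence $B_{n\ell}$ is $\FF_{\ell^2}$-rational, and
\begin{equation}\label{eq:xi1}
\xi_{n\ell,m}(\Fr_\ell^2)=0.
\end{equation}
By \eqref{eq:tame} and the relation $\Fr_\ell^2-a_\ell\Fr_\ell+\ell=0$, we also have
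\begin{equation}\label{eq:xi2}
\xi_{n\ell,m}(\sigma_\ell)=\bigl(a_\ell-(\ell+1)\Fr_\ell\bigr)B_n=(\Fr_\ell-a_\ell)(\Fr_\ell^2-1)B_n=\Fr_\ell\,\xi_{n,m}(\Fr_\ell^2).
\end{equation}
Both formulas remain true after conjugating the classes by an element of $G_K$, because \eqref{eq:tame} does.

Now put $\kappa_{n,m}=\Cor_{K[p^{m+1}]/K_m}\xi_{n,m+1}\in H^1(K,\TT_R/\omega_m)$ for $m\ge0$. By \eqref{eq:wild} and uniqueness,
\begin{equation}\label{eq:xi3}
\Cor\xi_{n,m+1}=a_p\xi_{n,m}-\res\xi_{n,m-1}\qquad(m\ge1).
\end{equation}
So $(\kappa_{n,m})_m$ is a trace sequence. It is unramified outside $nNp$ and finite at each $w\mid p$. Let $\bka_n$ be its $\bullet$-component. On $G_{K_\ell}$ we have $\kappa_{n,m}=\sum_\rho\rho\xi_{n,m+1}\otimes\rho^{-1}$, with $\rho$ running over $\Gal(K[p^{m+1}]/K)$. Thus the $\kappa_{n,m}$ also satisfy \eqref{eq:xi1} and \eqref{eq:xi2}. So do the $\bka_n$, by the uniqueness in Lemma~\ref{lem:decomp} for $M=\TT_R$. Together with Corollary~\ref{cor:local}(b), this proves (a) and (b).

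For (c), let $u_K=\#\cO_K^\times/2$, which is a unit in $\cO$. By \eqref{eq:lift}, \eqref{eq:bottom} and \eqref{eq:xi3}, the reduction of $\bka_n$ modulo $X$ is
\begin{align*}
\Cor_{K[p]/K}\xi_{n,1}&=u_K^{-1}b_p\,\kappa_n^\Heeg&&\text{if }\bullet=\sharp,\\
\Cor_{K[p^2]/K}\xi_{n,2}-a_p\Cor_{K[p]/K}\xi_{n,1}&=-[K[p]:K[1]]\,\kappa_n^\Heeg&&\text{if }\bullet=\flat.
\end{align*}
Here $b_p$ acts as $a_p-2$ if $p$ splits, and as $0$ if $p$ is inert.
\end{proof}

\section{Calculating lengths of twisted Selmer groups}\label{sec:length}

This section defines the finite Selmer groups in \eqref{eq:plan} and proves the equality stated there. For $i,j\ge1$ put
\[
T_j=\TT/(X-\varpi^j),\qquad A_j=T_j\otimes F/\cO,\qquad W_i=T_j/\varpi^i\cong A_j[\varpi^i].
\]
We suppress $j$ from the notation for $W_i$ and for the groups built from it. For $i\le j$ we have $W_i=T/\varpi^i$ as quotients of $\TT$. In particular $W_1=\bar T$.

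For $w\mid p$, let $M_w\subset H^1(K_w,T_j)$ be the saturation of the image of $L_w$. For $w\mid N$, let $M_w$ be the torsion submodule of $H^1(K_w,T_j)$. Let $\cF_w$ be the image of $M_w$ in $H^1(K_w,W_i)$. The pairing for $T_j$ takes values in $\cO$, so Corollary~\ref{cor:local}(a) gives
\begin{equation}\label{eq:iso}
\{\cF_w,\cF_{\bar w}\}=0\qquad(w\mid Np).
\end{equation}

\begin{de}
For $n\in\cN^{(i)}$, let $S_i(n)$ be the finite group of classes in $H^1(K,W_i)$ that are unramified outside $nNp$, transverse at the primes dividing $n$, and in $\cF_w$ at each $w\mid Np$.
\end{de}

Since $M_w$ is saturated, $\cF_w$ is the preimage of $M_w\otimes F/\cO\subset H^1(K_w,A_j)$; see \cite[Lemma 3.7.1]{MR}. Also $H^1(K,W_i)=H^1(K,A_j)[\varpi^i]$. It follows that
\begin{equation}\label{eq:cart}
S_i(n)=S_{i'}(n)[\varpi^i]\qquad(i\le i',\ n\in\cN^{(i')}).
\end{equation}

\begin{thm}\label{thm:length}
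Let $r=\rank_\Lambda\cX$ and $\delta=\ord_X\Char(\cX_\tors)$. For all large $j$, and all $k$ large in terms of $j$,
\[
\len S_k(1)=rk+\delta j+O(1),
\]
where the error is bounded independently of $j$ and $k$.
\end{thm}

The proof uses one local estimate. Put $\cR_w=H^1(K_w,W_i)$ for $w\mid N$. For $w\mid p$, let $\cR_w$ be the group of $y\in H^1(K_w,W_i)$ with $\{L_{\bar w},y\}=0$. In both cases $\cF_w\subset\cR_w$.

\begin{lem}\label{lem:bounded}
There is a constant $\nu_1$ such that $\len(\cR_w/\cF_w)\le\nu_1$ for all $w\mid Np$, all $i$ and all large $j$. For such $j$ and for $w\mid N$, we have $M_w=H^1(K_w,T_j)$.
\end{lem}

\begin{proof}
Let $w\mid N$. The group $H^0(K_w,A)$ is finite, say killed by $\varpi^{t-1}$. For $j\ge t$ we have $A_j[\varpi^t]=A[\varpi^t]$, and so $H^0(K_w,A_j)=H^0(K_w,A)$. The same holds for the twist of $A$ by the inverse character. Local duality and Tate's local Euler characteristic formula now give $\len H^1(K_w,W_i)\le2\len H^0(K_w,A)$ for all $i$. In particular $H^1(K_w,T_j)$ is finite.

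Let $w\mid p$. The module $\HH_w/L_w$ is torsion-free, so it becomes free over the discrete valuation ring $\Lambda_{(X)}$. Hence a matrix of generators of $L_w$, which has rank $g$, has a $g\times g$ minor $\mu(X)$ with $\mu(0)\ne0$. For large $j$, the elements $\mu(\varpi^j)$ and $\mu(0)$ have the same valuation. Then $M_w$ has rank $g$, and the image of $L_w$ in $M_w$ has colength at most $\ord_\varpi\mu(0)$. The same applies to $\bar w$. Now $M_w$ and $M_{\bar w}$ are orthogonal direct summands of half rank, so $\cF_w$ is the exact annihilator of $M_{\bar w}$. Therefore $\len(\cR_w/\cF_w)$ is at most the colength of the image of $L_{\bar w}$ in $M_{\bar w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $I=(X-\varpi^j,\varpi^k)$. Since $H^0(K_\infty,A)=0$, inflation--restriction gives isomorphisms
\[
H^1(K,W_k)\xrightarrow{\ \tau\ }H^1(K,\TT/I^\iota)\xrightarrow{\ \res\ }H^1(K_\infty,A)[I^\iota].
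\]
Let $Y\subset H^1(K,W_k)$ be the preimage of $\Sel_\bullet(K_\infty,A)$. It is dual to $\cX/I\cX$.

At the primes above $p$, the condition for a class to lie in $Y$ is exactly that it localize into each $\cR_w$. Classes in $Y$ are unramified outside $Np$, since $K_\infty/K$ is unramified outside $p$. Conversely, $S_k(1)\subset Y$. Indeed, $\cF_w$ dies in $H^1(K_w,A_j)$ for $w\mid N$, and $H^1_{\mathrm{ur}}(K_{m,v},A)=0$ for $v\nmid Np$ by good reduction. Thus $Y/S_k(1)$ embeds in $\bigoplus_{w\mid Np}\cR_w/\cF_w$, and Lemma~\ref{lem:bounded} gives
\[
\len S_k(1)=\len(\cX/I\cX)+O(1).
\]
As $I$ has two generators, replacing $\cX$ by a pseudo-isomorphic module $\Lambda^r\oplus\bigoplus_s\Lambda/(f_s)$ changes $\len(\cX/I\cX)$ by a bounded amount. For that module the length is $rk+\sum_s\min\{k,\ord_\varpi f_s(\varpi^j)\}$. Finally, $\ord_\varpi f_s(\varpi^j)=j\ord_Xf_s+O(1)$ for large $j$.
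\end{proof}

\section{Bounding twisted Selmer groups}\label{sec:bound}

We now prove the inequality in \eqref{eq:plan}, for any fixed $j\ge1$. Auxiliary primes are supplied by the following variant of Kolyvagin's Chebotarev argument. Superscripts $\pm$ denote eigencomponents for $\tau$.

\begin{lem}\label{lem:cheb}
Let $e\ge1$ and $c,c'\in H^1(K,\bar T)$, with $c\ne0$.
\begin{enumerate}
\item[(a)] There are infinitely many $\ell\in\cL^{(e)}$ with $\loc_\ell c\ne0$.
\item[(b)] Suppose that $c$ and $c'$ are linearly independent and do not lie in a common eigenspace of $\tau$. Then $\loc_\ell c$ and $\loc_\ell c'$ are linearly independent for infinitely many $\ell\in\cL^{(e)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the span of $c^\pm$ and $c'^\pm$, and let $E=K(T/\varpi^e)$. The group $\Gal(E/K)$ contains the scalar $-1$, so $H^1(E/K,\bar T)=0$ and $U$ injects into $\Hom(G_E,\bar T)$. Consider the $G_\Q$-equivariant homomorphism
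\[
\ev:G_E\to\Hom_\FF(U,\bar T),\qquad\ev(\rho)(u)=u(\rho).
\]
By absolute irreducibility, the $\FF$-span of its image is $\Hom(U/U_0,\bar T)$ for some subspace $U_0$. By injectivity $U_0=0$. Since $\ev((\tau\rho)^2)=(1+\tau)\ev(\rho)$, the elements $\ev((\tau\rho)^2)$ form an additive group $\Psi$ that spans
\[
\Hom(U,\bar T)^+=\Hom(U^+,\bar T^+)\oplus\Hom(U^-,\bar T^-).
\]

Both $\bar T^\pm$ are lines, so the linear map $\phi\mapsto\phi(c)$ is non-zero on this space, and hence on $\Psi$. In case (b), the hypothesis says that $c^+\otimes c'^--c'^+\otimes c^-\ne0$. So the quadratic form $\phi\mapsto\phi(c)\wedge\phi(c')$ is non-zero on this space. By polarization, it cannot vanish on the spanning subgroup $\Psi$.

Choose $\rho\in G_E$ so that the relevant map is non-zero at $\ev((\tau\rho)^2)$. Take the primes $\ell\nmid Np$ with Frobenius $\tau\rho$ in the finite Galois extension of $\Q$ fixed by $\ker(\ev)$. They are inert in $K$, and their Frobenius acts on $T/\varpi^e$ with trace $0$ and determinant $-1$. So they belong to $\cL^{(e)}$, and they have the required property.
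\end{proof}

\begin{thm}\label{thm:bound}
Let $k\ge1$ and $e\ge2k$. Let $z_n\in S_{2k}(n)$, for $n\in\cN^{(e)}$, be classes such that
\begin{equation}\label{eq:z}
z_{n\ell}(\sigma_\ell)=\Fr_\ell\,z_n(\Fr_\ell^2)\qquad\text{whenever }n\ell\in\cN^{(e)}.
\end{equation}
Put $\partial(n)=2k-\len(\cO z_n)$, and suppose that $\partial(1)<k$. Then, for some $n\in\cN^{(e)}$,
\[
k\le\len S_k(1)\le k+2\partial(1)-2\partial(n).
\]
\end{thm}

\begin{proof}
Write $s(n)=\len S_k(n)$. When $\partial(n)<k$, put
\[
x_n=\varpi^{k-\partial(n)}z_n,\qquad c_n=\varpi^{k-1}x_n.
\]
By \eqref{eq:cart}, $x_n$ generates a submodule of length $k$ in $S_k(n)$, and $c_n$ is a non-zero element of $S_1(n)\subset H^1(K,\bar T)$. In particular $s(1)\ge k$.

\smallskip
\emph{Step 1: adding a prime.} Suppose that $\partial(n)<k$, and let $\ell\nmid n$ be a prime in $\cL^{(e)}$ with $\loc_\ell c_n\ne0$. Put $t=\partial(n)-\partial(n\ell)$. The map $\loc_\ell$ is injective on $\cO z_n$. So by \eqref{eq:z}, $\loc_\ell z_{n\ell}$ generates a module of length $2k-\partial(n)$. It follows that $t\ge0$, and that $\loc_\ell x_{n\ell}$ generates a module of length $k-t$.

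Let $a$ and $b$ be the lengths of $\loc_\ell S_k(n)$ and $\loc_\ell S_k(n\ell)$. Apply \eqref{eq:rec} to a class in $S_k(n)$ and a class in $S_k(n\ell)$. Every term away from $\ell$ vanishes, by \eqref{eq:iso} and the isotropy of the unramified and transverse conditions. Hence $\loc_\ell S_k(n)$ and $\loc_\ell S_k(n\ell)$ are orthogonal. They lie in the unramified and transverse summands of $H^1(K_\ell,W_k)$ respectively, and these summands have length $2k$ and are in perfect duality. So $a+b\le2k$. Since $b\ge k-t$, and since $\loc_\ell$ has the same kernel on $S_k(n)$ and on $S_k(n\ell)$, we obtain
\begin{equation}\label{eq:step}
a\le k+t,\qquad s(n)-s(n\ell)=a-b\le2t.
\end{equation}

\smallskip
\emph{Step 2: an extremal choice.} Consider the $n\in\cN^{(e)}$ with
\[
\partial(n)<k\qquad\text{and}\qquad s(1)-s(n)\le2\partial(1)-2\partial(n).
\]
They include $n=1$. Call such an $n$ \emph{extremal} if $\partial(n)$ is as small as possible. It suffices to show that $S_1(n)$ is a line when $n$ is extremal. For then $S_k(n)$ is cyclic by \eqref{eq:cart}, and $s(n)=k$.

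Let $n$ be extremal and let $\ell$ be as in Step 1. By \eqref{eq:step}, $n\ell$ is again extremal, $t=0$, and $a\le k$. So $\loc_\ell x_n$ generates $\loc_\ell S_k(n)$, and $\loc_\ell S_1(n)$ is a line. This holds for every such $\ell$. Applying Lemma~\ref{lem:cheb}(b) with $c=c_n$, we conclude:
\begin{equation}\label{eq:sign}
\text{if $n$ is extremal and $\dim S_1(n)\ge2$, then $\tau$ acts on $S_1(n)$ by a sign.}
\end{equation}

\smallskip
\emph{Step 3: the sign changes.} Suppose that $n$ is extremal and $\dim S_1(n)\ge2$, and let $\epsilon$ be the sign in \eqref{eq:sign}. Choose $\ell$ as in Step 1, using Lemma~\ref{lem:cheb}(a). Since $\loc_\ell S_1(n)$ is a line, some non-zero $c'\in S_1(n)$ has $\loc_\ell c'=0$. This class also lies in $S_1(n\ell)$. Since $t=0$, multiplying \eqref{eq:z} by $\varpi^{2k-\partial(n)-1}$ gives
\begin{equation}\label{eq:c}
c_{n\ell}(\sigma_\ell)=\Fr_\ell\,c_n(\Fr_\ell^2)\ne0.
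\end{equation}
So $c'$ and $c_{n\ell}$ are independent. By \eqref{eq:sign} for $n\ell$, the class $c_{n\ell}$ has the same sign $\epsilon$ as $c'$ and $c_n$.

A class $c$ of sign $\epsilon$ satisfies $\Fr_\ell\,c(\rho)=\epsilon\,c(\Fr_\ell\,\rho\,\Fr_\ell^{-1})$ for $\rho\in G_{K_\ell}$. Conjugation by $\Fr_\ell$ fixes $\Fr_\ell^2$, and acts on tame inertia by $\ell\equiv-1\bmod p$. Hence $\Fr_\ell$ acts by $-\epsilon$ on the left side of \eqref{eq:c}, and by $\epsilon$ on the right side. This is a contradiction.
\end{proof}

\section{Kolyvagin's conjecture}

It remains to apply Theorems~\ref{thm:length} and~\ref{thm:bound} to the signed Heegner classes. Put $\eta=1$ if we are in the exceptional case, or if there is an $e_0$ such that $\kappa_n^\Heeg=0$ for all $n\in\cN^{(e_0)}$. Put $\eta=0$ otherwise.

\begin{thm}\label{thm:main}
Assume hypotheses i) and ii) of Theorem~\ref{thmA}. Then $\cS$ is free of rank one, $\cX$ has rank one, and
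\[
\ord_X\Char(\cX_\tors)\le2\ord_X\Char(\cS/\Lambda\bka_1^\bullet)-2\eta.
\]
\end{thm}

\begin{proof}
The $L_w$ are saturated, so $\cS$ is saturated in $H^1(K_\Sigma/K,\TT)$. We therefore have injections
\begin{equation}\label{eq:inj}
\cS/X\cS\hookrightarrow H^1(K_\Sigma/K,T),\qquad\cS/(X-\varpi^j)\cS\hookrightarrow H^1(K_\Sigma/K,T_j).
\end{equation}
Write $\bka_1^\bullet=X^hy$ with $y\in\cS\setminus X\cS$. By \eqref{eq:inj}, there is a $\nu_2\ge1$ such that $y$ has non-zero image in $H^1(K,T/\varpi^{\nu_2})$.

Take $j\ge\nu_2$ large, then $k$ large in terms of $j$, and then $e\ge2k$ large with $\fp^e$ principal. For $n\in\cN^{(e)}$, let $z_n$ be the image of $\varpi^{\nu_0+\nu_1}\bka_n$ in $H^1(K,W_{2k})$. By Proposition~\ref{prop:heeg} and Lemma~\ref{lem:bounded}, $z_n$ lies in $S_{2k}(n)$ and \eqref{eq:z} holds.

For $i\le j$, a class in $H^1(K,W_{2k})$ is killed by $\varpi^{2k-i}$ if and only if its reduction to $H^1(K,W_i)=H^1(K,T/\varpi^i)$ is zero. Apply this to the image of $y$ with $i=\nu_2$. As $z_1$ is the image of $\varpi^{\nu_0+\nu_1+hj}y$, we get
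\[
\partial(1)\le hj+\nu_0+\nu_1+\nu_2<k.
\]
If $\eta=1$, apply it also to $z_n$ with $i=j$, using Proposition~\ref{prop:heeg}(c). This gives
\[
\partial(n)\ge\eta j\qquad\text{for all }n\in\cN^{(e)},
\]
which is trivially true if $\eta=0$. Theorems~\ref{thm:length} and~\ref{thm:bound} now yield
\begin{equation}\label{eq:final}
k\le\len S_k(1)=rk+\delta j+O(1)\le k+2(h-\eta)j+O(1).
\end{equation}
Letting $k\to\infty$ with $j$ fixed shows that $r=1$. Letting $j\to\infty$ then shows that $\delta\le2h-2\eta$.

It remains to treat $\cS$. Fix a large $j$, and let $Z$ be the saturation of the image of $\cS$ in the free $\cO$-module $H^1(K_\Sigma/K,T_j)$. It localizes into $M_w$ for every $w\mid Np$; for $w\mid N$ this is Lemma~\ref{lem:bounded}. So $Z/\varpi^kZ$ embeds in $S_k(1)$ for all $k$, and \eqref{eq:final} forces $\rank_\cO Z\le1$. By \eqref{eq:inj} and Nakayama's lemma, $\cS$ is cyclic. It contains the non-torsion element $\bka_1^\bullet$, so it is free of rank one. Hence $h=\ord_X\Char(\cS/\Lambda\bka_1^\bullet)$.
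\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (A) is contained in Theorem~\ref{thm:main}. Since $X$ is a prime element of $\Lambda\otimes\Q_p$, the inclusion \eqref{incl} implies
\[
\ord_X\Char(\cX_\tors)\ge2\ord_X\Char(\cS/\Lambda\bka_1^\bullet),
\]
and hence $\eta=0$. By the definition of $\eta$, every $\cN^{(e)}$ then contains an $n$ with $\kappa_n^\Heeg\ne0$, which proves (B). In the exceptional case $\eta=1$, so \eqref{incl} is false, which proves (C).
\end{proof}

\begin{thebibliography}{BCGS}

\bibitem[BLV]{BLV} M.~Bertolini, M.~Longo and R.~Venerucci, \emph{The anticyclotomic main conjectures for elliptic curves}, arXiv:2306.17784.

\bibitem[BBL]{BBL} A.~Burungale, K.~B\"uy\"ukboduk and A.~Lei, \emph{Anticyclotomic Iwasawa theory of abelian varieties of $\mathrm{GL}_2$-type at non-ordinary primes}, Adv. Math. \textbf{439} (2024); arXiv:2211.03722.

\bibitem[BCGS]{BCGS} A.~Burungale, F.~Castella, G.~Grossi and C.~Skinner, \emph{Non-vanishing of Kolyvagin systems and Iwasawa theory}, arXiv:2312.09301.

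\bibitem[BKO]{BKO} A.~Burungale, S.~Kobayashi and K.~Ota, \emph{Rubin's conjecture on local units in the anticyclotomic tower at inert primes}, Ann. of Math. \textbf{194} (2021), 943--966.

\bibitem[CS]{CS} F.~Castella and T.~Sano, \emph{On refined nonvanishing conjectures by Kurihara and Kolyvagin}, arXiv:2601.14504.

\bibitem[CW]{CW} F.~Castella and X.~Wan, \emph{Perrin-Riou's main conjecture for elliptic curves at supersingular primes}, Math. Ann. \textbf{389} (2024); arXiv:1607.02019.

\bibitem[Edi]{Edi} B.~Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.

\bibitem[Gro]{Gro} B.~Gross, \emph{Kolyvagin's work on modular elliptic curves}, in: $L$-functions and arithmetic, London Math. Soc. Lecture Note Ser. \textbf{153}, 1991, 235--256.

\bibitem[How1]{How1} B.~Howard, \emph{The Heegner point Kolyvagin system}, Compos. Math. \textbf{140} (2004), 1439--1472.

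\bibitem[How2]{How2} B.~Howard, \emph{Iwasawa theory of Heegner points on abelian varieties of $\mathrm{GL}_2$ type}, Duke Math. J. \textbf{124} (2004), 1--45.

\bibitem[BDK]{BDK} B.~D.~Kim, \emph{The parity conjecture for elliptic curves at supersingular reduction primes}, Compos. Math. \textbf{143} (2007), 47--72.

\bibitem[Kim1]{Kim1} C.-H.~Kim, \emph{A higher Gross--Zagier formula and the structure of Selmer groups}, arXiv:2203.12161.

\bibitem[Kim2]{Kim2} C.-H.~Kim, \emph{On the arithmetic of Tate--Shafarevich groups via Kolyvagin's conjecture}, arXiv:2609.15328.

\bibitem[Kol]{Kol} V.~Kolyvagin, \emph{On the structure of Selmer groups}, Math. Ann. \textbf{291} (1991), 253--259.

\bibitem[LZ]{LZ} A.~Lei and L.~Zhao, \emph{Kolyvagin's conjecture at non-ordinary primes}, arXiv:2609.13088.

\bibitem[MZ]{MZ} L.~Marannino and F.~Zerman, \emph{The Heegner point ultra-Kolyvagin system}, arXiv:2612.20947.

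\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem[McC]{McC} W.~McCallum, \emph{Kolyvagin's work on Shafarevich--Tate groups}, in: $L$-functions and arithmetic, London Math. Soc. Lecture Note Ser. \textbf{153}, 1991, 295--316.

\bibitem[Mil]{Mil} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[Nek]{Nek} J.~Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, in: $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. \textbf{320}, 2007, 471--547.

\bibitem[Spr]{Spr} F.~Sprung, \emph{Iwasawa theory for elliptic curves at supersingular primes: a pair of main conjectures}, J. Number Theory \textbf{132} (2012), 1483--1506.

\bibitem[Swe]{Swe} N.~Sweeting, \emph{Kolyvagin's conjecture, bipartite Euler systems, and higher congruences of modular forms}, preprint.

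\bibitem[Zha]{Zha} W.~Zhang, \emph{Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. \textbf{2} (2014), 191--253.

\end{thebibliography}
\end{document}
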